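\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Lip}{Lip}

\title{The sharp transition from overfitting to consistency for graph total variation classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

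\begin{document}

\begin{abstract}
We study binary classification by minimizing the empirical risk plus $\lambda_n$ times the total variation on a geometric graph with length scale $\veps_n$. Garc\'ia Trillos and Murray proved that, well above the connectivity threshold of the graph, minimizers overfit when $\lambda_n\ll\veps_n$ and are consistent when $\veps_n\ll\lambda_n\ll1$. We find the limit in the critical regime $\lambda_n\sim\veps_n$: minimizers memorize the labels on an explicit region and recover the Bayes classifier outside it. We treat all regimes assuming only that the mean degree $n\veps_n^d$ diverges, with no regularity of the label distribution. For kernels of bounded support we obtain necessary and sufficient conditions on $(\veps_n,\lambda_n)$ for consistency. Along the way we prove that graph total variation $\Gamma$-converges below the connectivity threshold.
\end{abstract}
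\maketitle

\section{Introduction}

In binary classification one observes features $\x_1,\dots,\x_n\in\R^d$ with labels $\y_1,\dots,\y_n\in\{0,1\}$, and looks for a rule that predicts the label of a new point. When the labels are noisy, a rule that reproduces all of them also reproduces the noise: it \emph{overfits}. A rule that is too rigid misses the structure of the population: it \emph{underfits}. A common compromise is to minimize the training error plus a penalty. In this paper the penalty is $\lambda_n$ times the total variation on a graph that joins sample points at distance of order $\veps_n$. The resulting problem is convex, and is a relative of the minimum cut classifier of Blum and Chawla \cite{BlumChawla}.

Garc\'ia Trillos and Murray \cite{GM} analyzed this method under the assumption
\begin{equation}\label{oldeps}
(\log n)^{p_d}\,n^{-1/d}\ll\veps_n\ll1,\qquad p_2=3/4,\quad p_d=1/d\ \ (d\ge3).
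\end{equation}
They also assumed that the conditional law of the label is continuous almost everywhere, and that the Bayes classifier is unique and has bounded variation. Their main theorem says that minimizers equal the noisy labels if $\lambda_n\ll\veps_n$, converge to the Bayes classifier if $\veps_n\ll\lambda_n\ll1$, and converge to solutions of a regularized continuum problem if $\lambda_n\to\lambda\in(0,\infty]$. It does not cover the regime $\lambda_n\sim\veps_n$, where the passage from overfitting to consistency takes place, nor graphs sparser than \eqref{oldeps}.

Condition \eqref{oldeps} comes from the $\Gamma$-convergence theorem of Garc\'ia Trillos and Slep\v{c}ev \cite{GS}. It was later relaxed to $n\veps_n^d\gg\log n$ in all dimensions $d\ge2$, by M\"uller and Penrose \cite{MP} for Cheeger cuts and bisections, and by Caroccia, Chambolle and Slep\v{c}ev \cite{CCS} for Mumford--Shah functionals. Mercer and van Gennip \cite{MvG} obtain compactness when $\veps_n$ is comparable to the $\infty$-transportation distance between the sample and its law. All of these results concern connected graphs. For Poisson clouds of bounded degree, percolation methods give planar homogenization theorems with non-explicit constants \cite{BP2,BC} and compactness results \cite{Car}. On the statistical side, rates are known for regression with graph Laplacian \cite{GM2} and nearest neighbor total variation \cite{PSCW,YP} penalties. To our knowledge, none of this work identifies the threshold for overfitting or treats the problem of \cite{GM} on disconnected graphs.

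We do both. The threshold turns out to be sharp and local: it depends on the density and on the noise level at each point. The only condition needed on the graph is $n\veps_n^d\to\infty$.

\subsection{Set-up}

Let $\z_i=(\x_i,\y_i)$, $i\ge1$, be independent samples from a law $\bnu$ on $\R^d\times\{0,1\}$ with first marginal $\nu$. We use two levels of assumptions.
\begin{itemize}
\item[\textbf{(A)}] $\nu$ has a density $\rho$ with $\rho\le M<\infty$.
\item[\textbf{(B)}] In addition to (A), $d\ge2$, and $\rho$ vanishes outside a bounded connected open set $D$ with Lipschitz boundary, is continuous on $D$, and satisfies $m:=\inf_D\rho>0$.
\end{itemize}
Assumption (A) is always in force, while (B) describes the features in \cite{GM}. The function $\mu(x)=\Prob(\y=1\mid\x=x)$ is only assumed to be Borel. The \emph{noise level}, the \emph{Bayes classifier} and the \emph{risk} are
\[
s=\min\{\mu,1-\mu\},\qquad u_B=\1_{\{\mu\ge1/2\}},\qquad R(u)=\int|u(x)-y|\,d\bnu(x,y).
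\]
We have $R(u_B)=\int s\,d\nu$, and for $[0,1]$-valued $u$,
\begin{equation}\label{excess}
R(u)-R(u_B)=\int(1-2s)\,|u-u_B|\,d\nu .
\end{equation}

Let $\eta:[0,\infty)\to[0,\infty)$ be non-increasing, with $0<\int_0^\infty\eta(r)r^d\,dr<\infty$. We write $\eta(h)=\eta(|h|)$ for $h\in\R^d$, and $\phi_\veps(h)=\veps^{-d}\phi(h/\veps)$ for any kernel $\phi$. Set
\[
\alpha_\eta=\int_{\R^d}\eta(h)\,dh,\qquad \sigma_\eta=\int_{\R^d}\eta(h)|h_1|\,dh,\qquad\bar\eta=\eta/\alpha_\eta .
\]
Let $X_n=\{\x_1,\dots,\x_n\}$, let $\nu_n$ and $\bnu_n$ be the empirical measures of the $\x_i$ and of the $\z_i$, and let $l_n(\x_i)=\y_i$. For $u:X_n\to\R$ write $u_i=u(\x_i)$ and define
\[
R_n(u)=\frac1n\sum_i|u_i-\y_i|,\qquad GTV_{n,\veps}(u)=\frac1{n^2\veps}\sum_{i,j}\eta_\veps(\x_i-\x_j)|u_i-u_j| .
\]
We denote by $u_n^*$ any minimizer of
\[
R_{n,\lambda_n}:=R_n+\lambda_nGTV_{n,\veps_n}.
\]
Truncation shows that $u_n^*$ takes values in $[0,1]$. The parameter that governs overfitting is
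\[
\kappa_n:=\alpha_\eta\frac{\lambda_n}{\veps_n},\qquad\text{so that}\qquad\lambda_nGTV_{n,\veps_n}(u)=\frac{\kappa_n}{n^2}\sum_{i,j}\bar\eta_{\veps_n}(\x_i-\x_j)|u_i-u_j| .
\]
To classify new points we use the \emph{Voronoi extension} $u^V=\sum_iu_i\1_{V_i}$, where $V_i\subset\R^d$ is the Voronoi cell of $\x_i$ with respect to $X_n$.

Under (B), put $TV(u)=\int_D\rho^2\,d|Du|$ for $u\in BV(D)$, and $TV(u)=\infty$ for all other $u\in L^1(\nu)$. Let $R_\lambda=R+\lambda\sigma_\eta TV$.

Finally, let $d_1$ be the transportation distance between probability measures on $\R^d\times\R$ for the cost $\min\{|x-x'|,1\}+|t-t'|$. Following \cite{GS}, we say that $u_n:X_n\to\R$ converges to $u\in L^1(\nu)$ \emph{in $TL^1$} if $(Id\times u_n)_\sharp\nu_n\to(Id\times u)_\sharp\nu$ in $d_1$. On a bounded domain, truncating $|x-x'|$ does not affect this notion.

\subsection{Main results}

For $\kappa\in[0,\infty]$ we split the set $\{\rho>0\}$ into an overfitting region, a neutral region and a consistency region:
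\begin{align*}
\cO_\kappa&=\{s>0,\ 2\kappa\rho(1-s)<1\},\\
\cN_\kappa&=\cT_\kappa\cup\{s=1/2,\ \kappa\rho\ge1\},\quad\text{where }\ \cT_\kappa=\{0<s<1/2,\ 2\kappa\rho(1-s)=1\},\\
\cC_\kappa&=\{\rho>0\}\setminus(\cO_\kappa\cup\cN_\kappa).
\end{align*}
The tie sets $\cT_\kappa$ are pairwise disjoint, so $\nu(\cT_\kappa)=0$ for all but countably many $\kappa$. Define
\[
g_\kappa(x,y)=\begin{cases}y&\text{if }x\in\cO_\kappa,\\u_B(x)&\text{otherwise,}\end{cases}\qquad\quad e(\kappa)=\int s\,\min\{2\kappa\rho(1-s),1\}\,d\nu .
\]
These definitions compare two local costs. Near $x$, keeping all the labels costs $2\kappa\rho\,s(1-s)$ in penalty, while following the majority costs $s$ in training error. The first part of our main theorem shows that minimizers choose the cheaper of the two.

\begin{theorem}\label{thm:main}
Suppose that $\veps_n\to0$ and $n\veps_n^d\to\infty$. With probability one, the following hold for every choice of the minimizers $u_n^*$.
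\begin{enumerate}
\item If $\lambda_n\to0$ and $\kappa_n\to\kappa\in[0,\infty]$, then $R_{n,\lambda_n}(u_n^*)\to e(\kappa)$ and
\begin{equation}\label{mainlimit}
\frac1n\sum_{i:\ \x_i\notin\cN_\kappa}|u_n^*(\x_i)-g_\kappa(\z_i)|\longrightarrow0 .
\end{equation}
If moreover $\nu(\cN_\kappa)=0$, then $R_n(u_n^*)\to\int_{\cC_\kappa}s\,d\nu$, and $(Id\times u_n^*)_\sharp\nu_n$ converges in $d_1$ to the Young measure with first marginal $\nu$ and conditional laws
\[
\mu(x)\delta_1+(1-\mu(x))\delta_0\quad(x\in\cO_\kappa),\qquad\qquad\delta_{u_B(x)}\quad(x\in\cC_\kappa).
\]
In that case $u_n^*\to u_B$ in $TL^1$ if $\nu(\cO_\kappa)=0$, and $u_n^*$ has no $TL^1$ limit otherwise.
\item If $\kappa_n\to\kappa$ with $2\kappa\esssup\rho(1-s)<1$, and $n\veps_n^d/\log n\to\infty$, then $u_n^*=l_n$ for all large $n$.
\item If (B) holds and $\lambda_n\to\lambda\in(0,\infty)$, then $(u_n^*)$ is precompact in $TL^1$, each limit point minimizes $R_\lambda$, and $R_{n,\lambda_n}(u_n^*)\to\min R_\lambda$.
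\item If (B) holds and $\lambda_n\to\infty$, then $(u_n^*)$ is precompact in $TL^1$, each limit point is a constant minimizing $R$ among constants, and $R_n(u_n^*)\to\min_{c\in\R}R(c)$.
\end{enumerate}
\end{theorem}

The overfitting and consistency statements of \cite[Theorem 1.1]{GM} are the endpoints $\kappa=0$ and $\kappa=\infty$. In the numerical example of \cite{GM}, where $\rho=1$ on the unit square and $\mu\in\{0.45,0.55\}$, the threshold is $\kappa=10/11$. Below it all but $o(n)$ of the labels are memorized, and above it the Bayes classifier is recovered.

\begin{remark}
In part (4) the limit is the more probable label, provided $\Prob(\y=1)\ne1/2$. In \cite{GM} it is described as the median of $u_B$. The two can differ, for instance if $\mu=0.6$ on a set of measure $0.6$ and $\mu=0$ elsewhere. The proof in \cite{GM} identifies the limit as we do.
\end{remark}

The next theorem passes from the sample to new points.

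\begin{theorem}\label{thm:vor}
With probability one, the following hold.
\begin{enumerate}
\item A sequence $u_n:X_n\to[0,1]$ converges to $u$ in $TL^1$ if and only if $u_n^V\to u$ in $L^1(\nu)$.
\item Under the hypotheses of Theorem \ref{thm:main}(1), if $\nu(\cT_\kappa)=0$, then
\[
R(u_n^{*V})-R(u_B)\longrightarrow\int_{\cO_\kappa}s(1-2s)\,d\nu .
\]
\end{enumerate}
\end{theorem}

Part (1) answers, for bounded functions on random samples, a question raised in \cite[Section 1.2]{GM}. Taking $\kappa=\infty$ in part (2) removes the extra condition $\lambda_n\gg(\log n)^{dp_d}\veps_n$ from the second main theorem of \cite{GM}. The integrand $s(1-2s)$ is the excess risk of the nearest neighbor rule computed by Cover and Hart \cite{CH}.

We call the method \emph{consistent for $\mu$} if, with probability one, $R(u_n^{*V})\to R(u_B)$ for every choice of minimizers. The following characterization has no exceptional values of $\kappa$, and does not assume that the parameters converge.

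\begin{theorem}\label{thm:iff}
Assume (B), and let $(\veps_n)$ and $(\lambda_n)$ be arbitrary positive sequences.
\begin{enumerate}
\item[(a)] If $\eta$ has bounded support, the method is consistent for every Borel $\mu$ if and only if
\[
\lambda_n\to0,\qquad\liminf_{n\to\infty}\frac{\lambda_n}{\veps_n}\ge\frac1{\alpha_\eta\inf_D\rho},\qquad n\veps_n^d\to\infty .
\]
\item[(b)] If $\eta>0$ everywhere and $\inf_nn\veps_n^d>0$, the same is true with the last condition replaced by $n\veps_n^d+\lambda_n/\veps_n\to\infty$.
\end{enumerate}
\end{theorem}

Parts (3) and (4) of Theorem \ref{thm:main}, and the necessity of $\lambda_n\to0$, rest on the following extension of the main theorem of \cite{GS} to graphs that may be disconnected.

\begin{theorem}\label{thm:gamma}
Assume (B), $\veps_n\to0$ and $n\veps_n^d\to\infty$. With probability one, the following hold.
\begin{enumerate}
\item If $u_n\to u$ in $TL^1$, then $\sigma_\eta TV(u)\le\liminf GTV_{n,\veps_n}(u_n)$.
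\item For each $u\in L^1(\nu)$ there are $u_n\to u$ in $TL^1$ with $\limsup GTV_{n,\veps_n}(u_n)\le\sigma_\eta TV(u)$.
\item If $\sup_n\big(\|u_n\|_\infty+GTV_{n,\veps_n}(u_n)\big)<\infty$, then $(u_n)$ is precompact in $TL^1$.
\end{enumerate}
\end{theorem}

\subsection{Discussion and future work}

The proof of Theorem \ref{thm:main}(1) uses neither transportation maps nor compactness. We write down a dual certificate supported on the edges that join opposite labels. It bounds the energy from below, with a remainder that measures the distance to $g_\kappa$. Convex duality was already used in \cite{GM} for $\lambda_n\ll\veps_n$; the point here is that one explicit certificate is asymptotically exact for every $\kappa$.

For Theorem \ref{thm:gamma} we average over small cells, as in \cite{MP}. Below the connectivity threshold some cells hold too few points, and an interface can cross them cheaply. We control this with a contour argument of Peierls type \cite{Peierls}. Related ideas appear in the study of dilute spin systems \cite{BP1}.

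Some questions remain open. We do not describe the minimizers on a tie set $\cT_\kappa$ of positive measure. No answer depending on $\kappa$ alone is possible there, because $\cT_\kappa\subset\cO_{\kappa'}$ for $\kappa'<\kappa$ and $\cT_\kappa\subset\cC_{\kappa'}$ for $\kappa'>\kappa$, and $\kappa_n$ may approach $\kappa$ arbitrarily slowly from either side. Theorem \ref{thm:iff} does not cover kernels of unbounded support when $\liminf n\veps_n^d=0$. We do not identify the limit in the inconsistent cases with bounded degree, and we prove no rates.

\subsection{Outline}
Section \ref{sec:prelim} collects facts about $TL^1$ and laws of large numbers. Theorems \ref{thm:main}, \ref{thm:vor} and \ref{thm:iff} are proved in Sections \ref{sec:main}, \ref{sec:vor} and \ref{sec:iff}. Theorem \ref{thm:gamma} is proved in Section \ref{sec:gamma}, which depends only on Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

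We always work on the almost sure event on which the $\x_i$ are distinct and $\bnu_n\to\bnu$ weakly. All results apply equally along deterministic subsequences of indices. We write $\omega_d$ for the volume of the unit ball.

\subsection{Convergence in $TL^1$}

\begin{lemma}\label{lem:TL}
For $u_n:X_n\to\R$ and $u\in L^1(\nu)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $u_n\to u$ in $TL^1$.
\item[(ii)] $\|u_n-f\|_{L^1(\nu_n)}\to\|u-f\|_{L^1(\nu)}$ for every bounded Lipschitz $f$.
\item[(iii)] For each $\delta>0$ there is a bounded Lipschitz $f$ such that $\|u-f\|_{L^1(\nu)}<\delta$ and $\limsup\|u_n-f\|_{L^1(\nu_n)}<\delta$.
\end{enumerate}
If they hold, then $R_n(u_n)\to R(u)$.
\end{lemma}

\begin{proof}
The function $(x,t)\mapsto|t-f(x)|$ is Lipschitz for the cost defining $d_1$, so (i) implies (ii). By density of Lipschitz functions, (ii) implies (iii). Since $f|_{X_n}\to f$ in $TL^1$, the triangle inequality shows that (iii) implies (i). Finally, $R_n(f)\to R(f)$ by weak convergence, and $R_n$ and $R$ are $1$-Lipschitz on $L^1(\nu_n)$ and $L^1(\nu)$. So (iii) gives the last claim.
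\end{proof}

\subsection{Auxiliary laws of large numbers}

\begin{lemma}\label{lem:conc}
Let $Z_n$ be a bounded function of $\z_1,\dots,\z_n$, and let $Z_n^{(i)}$ be obtained by replacing $\z_i$ with an independent copy. If $\|Z_n-Z_n^{(i)}\|_{L^4}\le C/n$ for all $i\le n$ and all $n$, then $Z_n-\E Z_n\to0$ almost surely.
\end{lemma}

\begin{proof}
The increments of the Doob martingale of $Z_n$ are $D_i=\E[Z_n-Z_n^{(i)}\mid\z_1,\dots,\z_i]$. Burkholder's inequality \cite{Burk} states that $\|\sum_iD_i\|_{L^4}^2\le C'\|\sum_iD_i^2\|_{L^2}$, and the right side is at most $C'\sum_i\|D_i\|_{L^4}^2\le C'C^2/n$. Thus $\E|Z_n-\E Z_n|^4$ is summable.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\phi\in L^1\cap L^\infty(\R^d)$ be even. Let $G_n$ be measurable functions of $z=(x,y)$ and $z'=(x',y')$ with $0\le G_n(z,z')\le\phi_{\veps_n}(x-x')$, and put $A_i=\frac1n\sum_{j\le n,\,j\ne i}G_n(\z_i,\z_j)$.
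\begin{enumerate}
\item If $\inf_nn\veps_n^d>0$, then $\frac1n\sum_iA_i$ is almost surely bounded.
\item If $n\veps_n^d\to\infty$ and $\int G_n(\cdot,z')\,d\bnu(z')$ converges in $L^1(\bnu)$ to a bounded function $a$, then almost surely $\frac1n\sum_i|A_i-a(\z_i)|\to0$. In particular $\frac1n\sum_iA_i\to\int a\,d\bnu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_n=\frac1n\sum_i|A_i-a(\z_i)|$, with $a=0$ in case (1). Resampling $\z_i$ changes $Z_n$ by at most $\frac2n(\|a\|_\infty+S+S')$, where $S=\frac1n\sum_{j\ne i}\phi_{\veps_n}(\x_i-\x_j)$ and $S'$ has the same law. Given $\x_i$, the variable $S$ is a sum of independent terms in $[0,b]$, with $b=\|\phi\|_\infty/\inf_nn\veps_n^d$, and its mean is at most $M\|\phi\|_1$. Hence $\E e^S\le\exp(M\|\phi\|_1(e^b-1)/b)$, and Lemma \ref{lem:conc} applies.

In case (1), $\E Z_n\le M\|\phi\|_1$. In case (2), given $\z_i$, the variable $A_i$ has mean $\frac{n-1}n\int G_n(\z_i,z')\,d\bnu(z')$ and variance at most $M\|\phi\|_1\|\phi\|_\infty/(n\veps_n^d)$. So $\E Z_n\to0$.
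\end{proof}

We will verify the hypothesis of (2) using the fact that, for $F\in L^1(\R^d)$, both $F(\cdot+\veps h)$ and $\bar\eta_\veps*F$ converge to $F$ in $L^1(\R^d)$ as $\veps\to0$. They then converge in $L^1(\nu)$ as well, because $\rho\le M$.

\begin{lemma}\label{lem:smooth}
The following hold almost surely.
\begin{enumerate}
\item If $\veps_n\to0$, $n\veps_n^d\to\infty$ and $f\in C^1_c(\R^d)$ is fixed, then $GTV_{n,\veps_n}(f)\to\sigma_\eta\int|\nabla f|\rho^2dx$.
\item If $\inf_nn\veps_n^d>0$ and $\lambda_n\to0$, then $\limsup\min R_{n,\lambda_n}\le R(u_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $G_n=\eta_{\veps_n}(x-x')|f(x)-f(x')|/\veps_n$ and $\phi(h)=\Lip(f)|h|\eta(h)$. This $\phi$ is integrable, and it is bounded because $\eta(r)r^{d+1}\le(d+1)\int_0^r\eta(t)t^d\,dt$. When $\veps_n\to0$, dominated convergence in $h$ gives
\[
\int G_n(z,z')\,d\bnu(z')=\int\eta(h)\frac{|f(x+\veps_nh)-f(x)|}{\veps_n}\rho(x+\veps_nh)\,dh\longrightarrow\sigma_\eta|\nabla f(x)|\rho(x)
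\]
in $L^1(\nu)$. So Lemma \ref{lem:local}(2) proves (1). Under the hypotheses of (2), Lemma \ref{lem:local}(1) gives $R_{n,\lambda_n}(f)\to R(f)$. Now let $f\to u_B$ in $L^1(\nu)$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A dual certificate}

Let $G_n$ be a symmetric function with
\begin{equation}\label{admissible}
0\le G_n(z,z')\le2\kappa_n\bar\eta_{\veps_n}(x-x')\1_{y\ne y'},
\end{equation}
and define $A_i$ as in Lemma \ref{lem:local}. For $u:X_n\to[0,1]$ put $v_i=|u_i-\y_i|$. If $\y_i\ne\y_j$, then $|u_i-u_j|\ge1-v_i-v_j$. Therefore
\[
\lambda_nGTV_{n,\veps_n}(u)\ge\frac1{2n^2}\sum_{i,j}G_n(\z_i,\z_j)(1-v_i-v_j)=\frac1n\sum_iA_i\Big(\frac12-v_i\Big),
\]
and so
\begin{equation}\label{dual}
R_{n,\lambda_n}(u)\ge\frac1n\sum_i\Big[\frac{A_i}2+(1-A_i)v_i\Big].
\end{equation}

We now choose $G_n$. Let $\pi(x,y)=\Prob(\y\ne y\mid\x=x)$, which is either $s(x)$ or $1-s(x)$. For $L\in[0,\infty]$ let
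\[
\tau_L=\min\{L\rho,1\},\qquad a_L(x,y)=2\tau_L(x)\pi(x,y).
\]
For $\bnu$-almost every $(x,y)$ we have
\begin{equation}\label{signs}
a_L>1\ \Rightarrow\ g_L=1-y,\qquad a_L<1\ \Rightarrow\ g_L=y,\qquad a_L=1\ \Rightarrow\ x\in\cN_L .
\end{equation}
Indeed, if $s(x)=0$, then almost surely $a_L=0$ and $y=u_B(x)=g_L$. Suppose $s(x)>0$.
\begin{itemize}
\item If $a_L>1$, then $\pi=1-s>1/2$ and $2L\rho(1-s)>1$. So $g_L=u_B=1-y$.
\item If $a_L<1$ and $x\in\cO_L$, then $g_L=y$ by definition. If $a_L<1$ and $x\notin\cO_L$, then $2\tau_L(1-s)\ge1>a_L$. So $\pi=s<1/2$ and $y=u_B=g_L$.
\item If $a_L=1$, then $\pi=1-s$, and either $2L\rho(1-s)=1$, or $\tau_L=1$ and $s=1/2$. In both cases $x\in\cN_L$.
\end{itemize}

\begin{proposition}\label{prop:lower}
Suppose that $\veps_n\to0$, $n\veps_n^d\to\infty$, and $L\le\liminf\kappa_n$ with $0\le L<\infty$. Almost surely, uniformly over $u:X_n\to[0,1]$,
\[
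R_{n,\lambda_n}(u)\ge e(L)+\frac1n\sum_i|1-a_L(\z_i)|\,|u_i-g_L(\z_i)|-o(1).
\]
\end{proposition}

\begin{proof}
Let $q=1/\max\{L\rho,1\}$, so that $0<q\le1$ and $Lq\rho=\tau_L$. Let $L_n=\min\{\kappa_n,L\}$, which tends to $L$, and set
\[
G_n(z,z')=2L_n\,\bar\eta_{\veps_n}(x-x')\sqrt{q(x)q(x')}\,\1_{y\ne y'} .
\]
This function satisfies \eqref{admissible}, and
\[
\int G_n(z,z')\,d\bnu(z')=2L_n\sqrt{q(x)}\;\big[\bar\eta_{\veps_n}*(\sqrt q\,\rho\,\pi(\cdot,y))\big](x)\longrightarrow a_L(z)\quad\text{in }L^1(\bnu).
\]
By Lemma \ref{lem:local}, replacing $A_i$ by $a_L(\z_i)$ changes the right side of \eqref{dual} by $o(1)$, uniformly in $u$. By \eqref{signs}, with $a=a_L(\z_i)$,
\[
\frac a2+(1-a)v_i=\min\Big\{\frac a2,1-\frac a2\Big\}+|1-a|\,|u_i-g_L(\z_i)| .
\]
The conditional mean of $\min\{a_L/2,1-a_L/2\}$ given $x$ is
\[
(1-s)\tau_Ls+s\min\{\tau_L(1-s),\,1-\tau_L(1-s)\}=s\min\{2\tau_L(1-s),1\}=s\min\{2L\rho(1-s),1\}.
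\]
For the last equality, note that both minima equal $1$ when $L\rho\ge1$. This expression integrates to $e(L)$, and the strong law of large numbers finishes the proof.
\end{proof}

\subsection{The regime $\lambda_n\to0$}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
We first show that
\begin{equation}\label{weighted}
R_{n,\lambda_n}(u_n^*)\to e(\kappa)\qquad\text{and}\qquad\frac1n\sum_i|1-a_\kappa(\z_i)|\,|u_n^*(\x_i)-g_\kappa(\z_i)|\to0 .
\end{equation}

\textbf{Case 1: $\kappa<\infty$.} Use the competitor $w_n(\x_i)=g_\kappa(\z_i)$. By the strong law, $R_n(w_n)\to\int_{\cO_\kappa^c}s\,d\nu$. Let $\bar g(x)=\E[g_\kappa(\z)\mid\x=x]$, which equals $\mu$ on $\cO_\kappa$ and $u_B$ elsewhere. For $G_n=\bar\eta_{\veps_n}(x-x')|g_\kappa(z)-g_\kappa(z')|$ we have
\[
\int G_n(z,z')\,d\bnu(z')=g_\kappa(z)\,\big[\bar\eta_{\veps_n}*(\rho(1-\bar g))\big](x)+(1-g_\kappa(z))\,\big[\bar\eta_{\veps_n}*(\rho\bar g)\big](x).
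\]
Lemma \ref{lem:local} then gives
\[
\lambda_nGTV_{n,\veps_n}(w_n)\to2\kappa\int\rho\,\bar g(1-\bar g)\,d\nu=\int_{\cO_\kappa}2\kappa\rho\,s(1-s)\,d\nu .
\]
Thus $R_{n,\lambda_n}(w_n)\to e(\kappa)$, and \eqref{weighted} follows from Proposition \ref{prop:lower} with $L=\kappa$.

\textbf{Case 2: $\kappa=\infty$.} Lemma \ref{lem:smooth}(2) gives $\limsup R_{n,\lambda_n}(u_n^*)\le R(u_B)=e(\infty)$. Proposition \ref{prop:lower} applies with every integer $L$, and $e(L)\to e(\infty)$, so the energies converge. On $\{L\rho\ge1\}$ we have $a_L=a_\infty$ and $g_L=g_\infty$. Hence the upper limit of the average in \eqref{weighted} is at most $e(\infty)-e(L)+\nu(\{L\rho<1\})$, which tends to $0$ as $L\to\infty$.

By \eqref{signs} and \eqref{weighted}, for each rational $\delta>0$ the upper limit of the left side of \eqref{mainlimit} is at most $\bnu(\{0<|1-a_\kappa|<\delta\})$. Letting $\delta\to0$ proves \eqref{mainlimit}. The remaining claims follow from \eqref{mainlimit} and the strong law for the empirical measure of the pairs $(\x_i,g_\kappa(\z_i))$. The limiting measure is carried by the graph of a function exactly when $\nu(\cO_\kappa)=0$.
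\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
Take $G_n$ equal to the upper bound in \eqref{admissible}. Then \eqref{dual} is an equality for $u=l_n$, so $l_n$ is the only minimizer if all $A_i<1$. Given $\z_i$, the variable $A_i$ is a sum of independent terms in $[0,C/(n\veps_n^d)]$. Its mean is at most $2\kappa_n\esssup\rho(1-s)$, which is at most $1-c$ for some $c>0$ and all large $n$. Bernstein's inequality gives $\Prob(\max_iA_i\ge1)\le n\exp(-c'n\veps_n^d)$, and this is summable.
\end{proof}

\subsection{Underfitting regime: $\lambda_n\to\lambda\in(0,\infty]$}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (3) and (4)]
Given Theorem \ref{thm:gamma}, the argument is that of \cite{GM}. Comparison with a constant gives $\lambda_nGTV_{n,\veps_n}(u_n^*)\le1$, so $(u_n^*)$ is precompact. Let $u$ be the limit of a subsequence.

Suppose $\lambda<\infty$. Given $v\in L^1(\nu)$, take $v_n\to v$ from Theorem \ref{thm:gamma}(2). Along the subsequence, Theorem \ref{thm:gamma}(1) and Lemma \ref{lem:TL} give
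\[
R_\lambda(u)\le\liminf R_{n,\lambda_n}(u_n^*)\le\limsup R_{n,\lambda_n}(u_n^*)\le\limsup R_{n,\lambda_n}(v_n)\le R_\lambda(v).
\]
So $u$ minimizes $R_\lambda$, and the choice $v=u$ shows that the energies converge.

If $\lambda=\infty$, then $TV(u)=0$, so $u$ is constant on the connected set $D$. For every constant $c$ we have $R(u)=\lim R_n(u_n^*)\le\lim R_n(c)=R(c)$ along the subsequence. This proves (4).
\end{proof}

\section{Proof of Theorem \ref{thm:vor}}\label{sec:vor}

We need to compare the weights $\nu(V_i)$ with the uniform weights $1/n$. Laws of large numbers for Voronoi cells are well known (see for example \cite{Penrose}), and we prove the version that we use. For a function $f$ on $\R^d$, let $f^V$ be the Voronoi extension of $f|_{X_n}$.

\begin{lemma}\label{lem:vor}
\begin{enumerate}
\item Almost surely, for every $\delta>0$ there is $C_\delta$ such that for all large $n$ and all $b\in[0,1]^n$,
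\[
\sum_i\nu(V_i)b_i\le\delta+\frac{C_\delta}n\sum_ib_i,\qquad\frac1n\sum_ib_i\le\delta+C_\delta\sum_i\nu(V_i)b_i .
\]
\item For fixed bounded Borel functions $f(x)$ and $F(x,y)$, almost surely $f^V\to f$ in $L^1(\nu)$ and $\sum_i\nu(V_i)F(\z_i)\to\int F\,d\bnu$. The first convergence holds simultaneously for all bounded Lipschitz $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a rational $t>0$. Let $r=tn^{-1/d}$ and $W=\bigcup_iB(\x_i,r)$. By Lebesgue's differentiation theorem, $n\nu(B(x,r))\to\omega_dt^d\rho(x)$ for almost every $x$. Hence
\[
\E\,\nu(W^c)=\int\big(1-\nu(B(x,r))\big)^n\,d\nu(x)\longrightarrow\gamma(t):=\int e^{-\omega_dt^d\rho}\,d\nu ,
\]
and $\gamma(t)\to0$ as $t\to\infty$. Moving one sample changes $\nu(W^c)$ by $O(1/n)$, so $\nu(W^c)\to\gamma(t)$ almost surely by Lemma \ref{lem:conc}. Since $V_i\cap W\subset B(\x_i,r)$,
\[
\sum_i\nu(V_i)b_i\le\nu(W^c)+M\omega_dt^d\,\frac1n\sum_ib_i .
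\]
Taking $t$ large gives the first inequality in (1). The claim about Lipschitz functions also follows, since $|f^V-f|\le\Lip(f)\,r$ on $W$.

Let $I$ be the set of indices $i$ such that $\nu(B(\x_i,r))\ge t^{d+1}/n$ and no other sample lies within distance $2r$ of $\x_i$. For these indices $V_i\supset B(\x_i,r)$, so
\[
\frac1n\sum_ib_i\le1-\frac{|I|}n+t^{-d-1}\sum_i\nu(V_i)b_i .
\]
We have $\limsup\Prob(1\notin I)\le M\omega_d(2t)^d+\nu(\{\omega_d\rho\le t\})$, which tends to $0$ as $t\to0$. A ball of radius $2r$ contains at most $3^d$ points at mutual distances greater than $2r$, so moving one sample changes $|I|$ by a bounded amount. Lemma \ref{lem:conc}, with $t$ small, gives the second inequality in (1).

For (2), let $i(x)$ be the index of the sample nearest to $x$. Both $\|f^V-f\|_{L^1(\nu)}$ and $\sum_i\nu(V_i)F(\z_i)$ have the form $Z_n=\int H(x,\z_{i(x)})\,d\nu(x)$ with $H$ bounded. The same integral over $W$ changes by $O(1/n)$ when one sample is changed, and it differs from $Z_n$ by at most $\|H\|_\infty\nu(W^c)$. Applying Lemma \ref{lem:conc} and letting $t\to\infty$, we get $Z_n-\E Z_n\to0$ almost surely.

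It remains to find the limits of the means. We have
\[
\E|f(\x_{i(x)})-f(x)|\le2\|f\|_\infty\Prob(x\notin W)+nM\int_{B(x,r)}|f(x')-f(x)|\,dx' ,
\]
and the last term tends to $0$ at Lebesgue points of $f$. Integrating, and letting $n\to\infty$ and then $t\to\infty$, gives $\E\|f^V-f\|_{L^1(\nu)}\to0$. To treat $F$, condition on the features and apply this to $f=\mu F(\cdot,1)+(1-\mu)F(\cdot,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vor}]
Let $f$ be Lipschitz with values in $[0,1]$, and apply Lemma \ref{lem:vor} with $b_i=|u_n(\x_i)-f(\x_i)|$. Each of the two numbers $\limsup\|u_n^V-f\|_{L^1(\nu)}$ and $\limsup\|u_n-f\|_{L^1(\nu_n)}$ is at most $\delta$ plus $C_\delta$ times the other. Under either mode of convergence, the limit $u$ takes values in $[0,1]$. Letting $f\to u$ in $L^1(\nu)$ and then $\delta\to0$, part (1) follows from Lemma \ref{lem:TL}.

By \eqref{excess} and Lemma \ref{lem:vor}(2), applied to $s$ and to $u_B$,
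\begin{equation}\label{excessV}
R(u_n^{*V})-R(u_B)=\sum_i\nu(V_i)\,(1-2s(\x_i))\,|u_n^*(\x_i)-u_B(\x_i)|+o(1).
\end{equation}
This holds for all choices of the parameters. If $\nu(\cT_\kappa)=0$, then $1-2s=0$ almost everywhere on $\cN_\kappa$. So \eqref{mainlimit} and Lemma \ref{lem:vor}(1) allow us to replace $u_n^*(\x_i)$ by $g_\kappa(\z_i)$. By Lemma \ref{lem:vor}(2), the sum then tends to
\[
\int(1-2s)|g_\kappa-u_B|\,d\bnu=\int_{\cO_\kappa}s(1-2s)\,d\nu .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

By \eqref{excessV} and Lemma \ref{lem:vor}(1), consistency for $\mu$ is equivalent to the almost sure convergence
\begin{equation}\label{cons}
\frac1n\sum_i(1-2s(\x_i))\,|u_n^*(\x_i)-u_B(\x_i)|\to0 .
\end{equation}
The second condition of the theorem reads $\liminf\kappa_n\ge1/m$. Let $GTV^\circ$ denote the graph total variation with kernel $\1_{[0,1]}$. Since $\eta$ is non-increasing,
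\begin{equation}\label{subkernel}
GTV_{n,\veps}\ge\eta(r)\,r^{d+1}\,GTV^\circ_{n,r\veps}\qquad\text{for all }r>0 .
\end{equation}

\subsection{Sufficiency}

The first two conditions imply $\veps_n\to0$. For $L=1/m$ we have $\tau_L=1$ on $D$. Hence $e(L)=R(u_B)$, $g_L=u_B$ and $|1-a_L|=1-2s$. If $n\veps_n^d\to\infty$, then \eqref{cons} follows from Proposition \ref{prop:lower} and Lemma \ref{lem:smooth}(2). This settles case (a), and it settles case (b) along the indices with $n\veps_n^d\ge\kappa_n$.

Along the remaining indices, $\kappa_n\to\infty$. Choose $r_n\to\infty$ so slowly that $r_n\veps_n\to0$ and $\kappa_n\eta(r_n)r_n^d\to\infty$. By \eqref{subkernel}, $R_{n,\lambda_n}$ dominates the functional with kernel $\1_{[0,1]}$, length scale $\veps_n'=r_n\veps_n$ and parameter $\lambda_n'=\lambda_n\eta(r_n)r_n^{d+1}$. Since $n(\veps_n')^d\to\infty$ and $\lambda_n'/\veps_n'\to\infty$, Proposition \ref{prop:lower} applies to that functional with $L=1/m$. Lemma \ref{lem:smooth}(2) still applies to the original functional, and \eqref{cons} follows.

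\subsection{Necessity}

Let $H$ be a half-space whose boundary meets $D$, and let $w=\1_H$. For $0<\delta\le1/4$ take $\mu=\frac12+\delta(2w-1)$, so that $u_B=w$ and $s=\frac12-\delta$. Assume that the method is consistent for each of these $\mu$. By \eqref{cons}, $\|u_n^*-w\|_{L^1(\nu_n)}\to0$, and hence $R_n(u_n^*)\to\frac12-\delta$. The constant function $1/2$ has energy $1/2$, so almost surely
\begin{equation}\label{smallpen}
\limsup\lambda_nGTV_{n,\veps_n}(u_n^*)\le\delta .
\end{equation}

\textbf{Step 1: $\veps_n\to0$.} Suppose that $\veps_n\ge c>0$ along a subsequence. Fix $r_0>0$ with $\eta(r_0)>0$, and a ball $B\subset D$ centered on $\partial H$ with diameter at most $cr_0$. With $b_n=\lambda_n\veps_n^{-d-1}$ we have
\[
\lambda_nGTV_{n,\veps_n}(u_n^*)\ge b_n\eta(r_0)\big(2\nu(B\cap H)\nu(B\setminus H)-o(1)\big).
\]
Also $\frac14-o(1)\le R_{n,\lambda_n}(u_n^*)\le R_{n,\lambda_n}(l_n)\le\eta(0)b_n$. Together these contradict \eqref{smallpen} for small $\delta$.

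\textbf{Step 2: the third condition.} If it fails, then along a subsequence $n\veps_n^d\le C$, and in case (b) also $\kappa_n\le C$. Call $i$ \emph{frozen} if
\[
S_i:=\frac{2\kappa_n}n\sum_{j\ne i}\bar\eta_{\veps_n}(\x_i-\x_j)<1 .
\]
At a frozen index $u_n^*(\x_i)=\y_i$, since otherwise moving this value to $\y_i$ would lower the energy.

Fix $T>0$ and condition on $\x_i$. The probability that no other sample lies in $B(\x_i,T\veps_n)$ is at least $(1-CM\omega_dT^d/n)^{n-1}$, which exceeds some $c_T>0$ for large $n$. In case (a), this event forces $S_i=0$ if $T$ is large. In case (b), the conditional mean of $S_i$ given this event is at most $(2CM+o(1))\int_{|h|\ge T}\bar\eta(h)\,dh$. This is less than $1/2$ for large $T$ and $n$, so Markov's inequality gives $S_i<1$ with conditional probability at least $1/2$.

Given the features, $\y_i\ne w(\x_i)$ with probability at least $1/4$. So the expected fraction of indices that are frozen and have $\y_i\ne w(\x_i)$ is at least $c_T/8$. But this fraction is at most $\|u_n^*-w\|_{L^1(\nu_n)}$, which tends to $0$ almost surely. This contradicts bounded convergence.

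\textbf{Step 3: $\liminf\kappa_n\ge1/m$.} Suppose that $\kappa_n\to\kappa<1/m$ along a subsequence. By Steps 1 and 2, Theorem \ref{thm:main}(1) applies along it. For small $\delta$, the set $\cO_\kappa=\{x\in D:\kappa\rho(x)(1+2\delta)<1\}$ has positive measure. Then \eqref{mainlimit} gives $\liminf\|u_n^*-w\|_{L^1(\nu_n)}\ge\nu(\cO_\kappa)/4$ along the subsequence, a contradiction.

\textbf{Step 4: $\lambda_n\to0$.} Suppose that $\lambda_n\ge\lambda>0$ along a subsequence. For $\beta>0$ let
\[
\Gamma_n(\beta)=\min\{GTV_{n,\veps_n}(v):\ v:X_n\to[0,1],\ \|v-w\|_{L^1(\nu_n)}\le\beta\}.
\]
This depends only on the features, whose law does not depend on $\delta$. So \eqref{smallpen} shows that $\Gamma_n(\beta)\to0$ almost surely along the subsequence, for every $\beta>0$.

Put $c_j=1/j$ in case (a) and $c_j=\eta(j)$ in case (b). Choose increasing $n_j$ in the subsequence with $\veps_{n_j}\le j^{-2}$ and $\Prob(\Gamma_{n_j}(1/j)>c_j)\le2^{-j}$. By the Borel--Cantelli lemma, almost surely there are $v_j:X_{n_j}\to[0,1]$ converging to $w$ in $TL^1$, with $GTV_{n_j,\veps_{n_j}}(v_j)\le c_j$ for large $j$. In case (a) this contradicts Theorem \ref{thm:gamma}(1), because $TV(w)>0$. In case (b), \eqref{subkernel} gives $GTV^\circ_{n_j,j\veps_{n_j}}(v_j)\to0$. Since $j\veps_{n_j}\to0$ and $n_j(j\veps_{n_j})^d\to\infty$, we reach the same contradiction. \qed

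\section{Proof of Theorem \ref{thm:gamma}}\label{sec:gamma}

\subsection{Reduction to a lattice}

Fix an open axis-parallel cube $U$ with rational vertices, side $\ell$ and $\overline U\subset D$. Fix $\delta\in(0,1)$ such that $1/\delta$ is an integer and $\eta(\delta(1+\sqrt d))>0$. There are countably many pairs $(U,\delta)$, so the almost sure statements below hold for all of them at once.

Let $N=\lceil\ell/(\delta\veps_n)\rceil$ and $\Lambda=\{1,\dots,N\}^d$. Divide $U$ into cells $Q_p$, $p\in\Lambda$, of side $h=\ell/N$. Then
\[
h\le\delta\veps_n,\qquad h/\veps_n\to\delta,\qquad n/|\Lambda|\to\infty .
\]
We identify functions on $\Lambda$ with functions on $U$ that are constant on each cell. Call a site $p$ \emph{bad} if $\nu_n(Q_p)<(1-\delta)\nu(Q_p)$, and let $\mathcal B$ be the set of bad sites. If every site of $S\subset\Lambda$ is bad, then $\bigcup_{p\in S}Q_p$ contains less than $1-\delta$ times its expected number of samples. The binomial Chernoff bound therefore gives
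\begin{equation}\label{chernoff}
\Prob(S\subset\mathcal B)\le\exp(-c\,n|S|/|\Lambda|),\qquad c=\delta^2m\ell^d/2 .
\end{equation}

Put $r=\delta^{-2}$. For $\xi\in\mathbb Z^d$ let $J(\xi)=\eta(\delta(|\xi|+\sqrt d))$ if $0<|\xi|_\infty\le r$, and $J(\xi)=0$ otherwise. Note that $J(e_1)>0$, and that $\eta((x-x')/\veps_n)\ge J(p-p')$ for $x\in Q_p$ and $x'\in Q_{p'}$. Define
\[
E(a)=\sum_{p,p'\in\Lambda}J(p-p')|a_p-a_{p'}|,\qquad E_{\mathcal B}(a)=\sum_{p,p'\in\Lambda\setminus\mathcal B}J(p-p')|a_p-a_{p'}| .
\]
The graph total variation controls only $E_{\mathcal B}$. The next lemma shows that, after a small modification of $a$, it controls $E$.

\begin{lemma}\label{lem:repair}
Almost surely, for every $\theta\in(0,1)$ and all large $n$ the following holds. For each $a:\Lambda\to[0,1]$ there is $\tilde a:\Lambda\to[0,1]$ with
\[
\sum_p|a_p-\tilde a_p|\le\theta|\Lambda|,\qquad(1-\theta)E(\tilde a)\le E_{\mathcal B}(a).
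\]
\end{lemma}

\begin{proof}
It suffices to treat a fixed $\theta$. We may also assume that $a$ is $\{0,1\}$-valued. Indeed, for general $a$ one modifies each $\1_{\{a>t\}}$ and integrates over $t\in(0,1)$, using $E_{\mathcal B}(a)=\int_0^1E_{\mathcal B}(\1_{\{a>t\}})\,dt$ and the convexity of $E$.

\textbf{Step 1: contours.} Let $\partial a$ be the set of nearest neighbor edges of $\Lambda$ whose endpoints have different values of $a$. For a set $\gamma$ of edges, let $\gamma^+$ be the set of sites of $\Lambda$ within $\ell^\infty$-distance $r$ of an endpoint of an edge in $\gamma$. Call two edges $e,e'$ adjacent if $\{e\}^+\cap\{e'\}^+\ne\emptyset$. The \emph{contours} of $a$ are the connected components of $\partial a$ for this relation. Distinct contours have disjoint sets $\gamma^+$.

Each unit square of $\Lambda$ contains an even number of edges of $\partial a$, and they all lie in one contour. Unit squares generate the cycles of $\Lambda$ modulo $2$, so each contour $\gamma$ meets every cycle in an even number of edges. Hence $\gamma=\partial\1_{A_\gamma}$ for some $A_\gamma\subset\Lambda$, and we may take $|A_\gamma|\le|\Lambda|/2$. The relative isoperimetric inequality in a cube, applied to the union of the cells of $A_\gamma$, gives
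\begin{equation}\label{isop}
|A_\gamma|\le C_d|\gamma|^{d/(d-1)}\le C_d|\gamma|^2 .
\end{equation}
Put $\beta=\theta J(e_1)/\|J\|_1$. Call a connected set of edges $\gamma$ \emph{damaged} if $|\gamma^+\cap\mathcal B|\ge\beta|\gamma|$. Define
\[
\tilde a=a+\sum_{\gamma\text{ a damaged contour}}\1_{A_\gamma}\pmod2 .
\]
Then $\partial\tilde a$ is the union of the undamaged contours of $a$.

\textbf{Step 2: the energy.} Suppose that $|p-p'|_\infty\le r$ and $\tilde a_p\ne\tilde a_{p'}$. Join $p$ to $p'$ by a monotone lattice path. It stays in $\Lambda$ and within $\ell^\infty$-distance $r$ of both points, and it uses an edge of some undamaged contour $\gamma$. So $p,p'\in\gamma^+$, and every edge of $\partial a$ on the path belongs to $\gamma$. The path thus meets $\partial a$ and $\partial\tilde a$ in the same edges, and $a_p\ne a_{p'}$. It follows that $E_{\mathcal B}(\tilde a)\le E_{\mathcal B}(a)$, and that
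\[
E(\tilde a)-E_{\mathcal B}(\tilde a)\le2\|J\|_1\sum_{\gamma\text{ undamaged}}|\gamma^+\cap\mathcal B|\le2\|J\|_1\beta\,|\partial\tilde a|\le\theta E(\tilde a).
\]
In the last step we used $E(\tilde a)\ge2J(e_1)|\partial\tilde a|$. This proves the second inequality of the lemma.

\textbf{Step 3: the volume.} Let $t=\theta/(2C_d)$ and $j_k=\lceil t|\Lambda|k^{-4}\rceil$. Let $\mathcal E_k$ be the event that there exist $j_k$ damaged connected sets of $k$ edges each, with pairwise disjoint sets $\gamma^+$. This event does not refer to $a$.

The adjacency relation has bounded degree. So there is $C_1=C_1(d,r)$ such that at most $C_1^k$ connected sets of $k$ edges contain a given edge, and each of them has $|\gamma^+|\le C_1k$. To bound $\Prob(\mathcal E_k)$, choose one edge in each set, then the sets themselves, and then the bad sites in $\bigcup\gamma^+$, of which there are at least $\beta kj_k$. Since $\binom{d|\Lambda|}{j_k}\le(e\,dk^4/t)^{j_k}$, the bound \eqref{chernoff} gives
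\[
\Prob(\mathcal E_k)\le\binom{d|\Lambda|}{j_k}C_1^{kj_k}\,2^{C_1kj_k}\,e^{-c\beta kj_kn/|\Lambda|}\le\big(C_2\,e^{-c\beta n/|\Lambda|}\big)^{kj_k},
\]
where $C_2$ does not depend on $k$ or $n$. Now $n/|\Lambda|\to\infty$, and
\[
kj_k\ge\max\{k,\,t|\Lambda|k^{-3}\}\ge(t|\Lambda|)^{1/4}.
\]
For large $n$ and all $k$ we conclude that $\Prob(\mathcal E_k)\le\exp(-c'n|\Lambda|^{-3/4})\le\exp(-c'n^{1/4})$. Only the values $k\le d|\Lambda|\le dn$ are possible. By the Borel--Cantelli lemma, almost surely no $\mathcal E_k$ occurs once $n$ is large.

In that case every $a$ has fewer than $t|\Lambda|k^{-4}$ damaged contours of size $k$. By \eqref{isop},
\[
\sum_p|a_p-\tilde a_p|\le C_d\sum_{k\ge1}k^2\,t|\Lambda|k^{-4}\le\theta|\Lambda| .\qedhere
\]
\end{proof}

\subsection{Compactness and the liminf inequality}

Let $u_n:X_n\to[0,1]$ have bounded graph total variation, along the full sequence or a subsequence. Let $a_n(p)$ be the average of $u_n$ over $X_n\cap Q_p$, with $a_n(p)=0$ for empty cells. Apply Lemma \ref{lem:repair} with $\theta=\theta_n\to0$ slowly. This gives functions $\tilde a_n$ with $\|a_n-\tilde a_n\|_{L^1(U)}\to0$.

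Write $GTV(u_n;U)$ for the part of the sum $GTV_{n,\veps_n}(u_n)$ in which both points lie in $U$, and let $m_U=\inf_U\rho$. Jensen's inequality on each pair of good cells gives
\begin{equation}\label{coarse}
GTV(u_n;U)\ge(1-\delta)^2m_U^2\frac{h^{2d}}{\veps_n^{d+1}}E_{\mathcal B}(a_n)\ge(1-o(1))(1-\delta)^2m_U^2\,\delta^{d+1}h^{d-1}E(\tilde a_n).
\end{equation}
The nearest neighbor terms of $E$ show that $(\tilde a_n)$ is bounded in $BV(U)$. Hence $(a_n)$ is precompact in $L^1(U)$, and its limit points lie in $BV(U)$.

We claim that for every Lipschitz $f$ with values in $[0,1]$,
\begin{equation}\label{compare}
\int_U|u_n-f|\,d\nu_n-\int_U|a_n-f|\,d\nu\longrightarrow0 .
\end{equation}
Let $\Delta_n=\sum_p|\nu_n(Q_p)-\nu(Q_p)|$. Since $\E\Delta_n\le\sqrt{|\Lambda|/n}$, Lemma \ref{lem:conc} gives $\Delta_n\to0$ almost surely. The bad cells have total $\nu_n$-measure at most $\Delta_n/\delta$. On a good cell $Q$ we have $\nu_n(Q)\ge c''\veps_n^d$, and the kernel is at least $J(e_1)$ between any two of its points. Thus
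\[
\int_Q|u_n-a_n|\,d\nu_n\le\frac1{\nu_n(Q)}\iint_{Q\times Q}|u_n(x)-u_n(x')|\,d\nu_n\,d\nu_n\le C\veps_n\,GTV(u_n;Q).
\]
Summing over the cells gives $\int_U|u_n-a_n|\,d\nu_n\to0$. Moreover, $\big|\int_U|a_n-f|\,d(\nu_n-\nu)\big|\le\Delta_n+2\sqrt d\,h\Lip(f)$. This proves \eqref{compare}.

\begin{proof}[Proof of Theorem \ref{thm:gamma}, part (3)]
After an affine change of values, $0\le u_n\le1$. Cover $D$, up to a null set, by disjoint open dyadic cubes $U_1,U_2,\dots$ with closures in $D$, and fix $\delta$. By a diagonal argument, there are a subsequence and a function $u:D\to[0,1]$ such that $a_n\to u$ in $L^1(U_j)$ for each $j$. For each $k$ we have $\nu_n(D\setminus\bigcup_{j\le k}U_j)\to\nu(D\setminus\bigcup_{j\le k}U_j)$, and the limit tends to $0$ as $k\to\infty$. So \eqref{compare} gives $\limsup\|u_n-f\|_{L^1(\nu_n)}\le\|u-f\|_{L^1(\nu)}$ for all $[0,1]$-valued Lipschitz $f$. By Lemma \ref{lem:TL}, the subsequence converges to $u$ in $TL^1$.
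\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}, part (1)]
Truncation preserves $TL^1$ convergence and does not increase $GTV_{n,\veps_n}$, and $TV$ is lower semicontinuous in $L^1$. After truncating and rescaling, we may therefore assume $0\le u_n\le1$. Passing to a subsequence, we may also assume that $GTV_{n,\veps_n}(u_n)$ converges to its lower limit, and that this is finite.

By \eqref{compare} and Lemma \ref{lem:TL}, $\limsup\int_U|a_n-f|\,d\nu\le\|u-f\|_{L^1(\nu)}$. Letting $f\to u$ shows that $a_n$ and $\tilde a_n$ converge to $u$ in $L^1(U)$. In particular $u\in BV_{\rm loc}(D)$. For each $\xi\in\mathbb Z^d$, testing the difference quotients against functions in $C^1_c(U)$ gives
\[
\liminf\,h^{d-1}\!\!\sum_{p,\,p+\xi\in\Lambda}\!|\tilde a_n(p+\xi)-\tilde a_n(p)|=\liminf\int_{U\cap(U-h\xi)}\frac{|\tilde a_n(x+h\xi)-\tilde a_n(x)|}h\,dx\ge|\xi\cdot Du|(U).
\]
Insert this in \eqref{coarse} and use the polar decomposition of $Du$. We obtain
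\[
\liminf GTV(u_n;U)\ge(1-\delta)^2\sigma_\delta\,m_U^2\,|Du|(U),\qquad\sigma_\delta:=\min_{|e|=1}\ \delta^d\sum_\xi J(\xi)\,|\delta\xi\cdot e| .
\]
The sum defining $\sigma_\delta$ is the integral of a step function on the grid $\delta\mathbb Z^d$. As $\delta\to0$, along any subsequence on which the minimizing vectors converge to some $e$, these step functions converge almost everywhere to $x\mapsto\eta(x)|x\cdot e|$. By Fatou's lemma, $\liminf_{\delta\to0}\sigma_\delta\ge\sigma_\eta$. Hence
\begin{equation}\label{localinf}
\liminf GTV(u_n;U)\ge\sigma_\eta\,m_U^2\,|Du|(U).
\end{equation}

Let $F\subset D$ be compact, let $q>d$ be an integer, and let $\ell$ be a small positive rational. Consider the $q$ grids $\ell\big(\mathbb Z^d+\frac jq(1,\dots,1)\big)$, $0\le j<q$. Each point of $F$ lies in an open cube of at least $q-d$ of these grids. For each grid, sum \eqref{localinf} over the open cubes that meet $F$, and then average over the grids. This gives
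\[
\liminf GTV_{n,\veps_n}(u_n)\ge\sigma_\eta\Big(1-\frac dq\Big)\int_F\Big(\inf_{B(x,\sqrt d\,\ell)}\rho\Big)^2d|Du|(x).
\]
Now let $\ell\to0$, $q\to\infty$ and $F\uparrow D$.
\end{proof}

\subsection{The limsup inequality}

\begin{proof}[Proof of Theorem \ref{thm:gamma}, part (2)]
Fix a countable family $\mathcal F\subset C^1_c(\R^d)$ that is dense for the $C^1$ norm. By Lemma \ref{lem:smooth}(1), almost surely $GTV_{n,\veps_n}(f)\to\sigma_\eta TV(f)$ for all $f\in\mathcal F$.

We use two standard facts \cite[Section 3.1]{AFP}. First, on a bounded Lipschitz domain each $u\in BV(D)$ is the $L^1$ limit of functions $f_k\in C^\infty(\overline D)$ with $\int_D|\nabla f_k|\,dx\to|Du|(D)$. Second, for such a sequence $\int_D\psi|\nabla f_k|\,dx\to\int_D\psi\,d|Du|$ for every bounded continuous $\psi$. Taking $\psi=\rho^2$, we find $f_k\in\mathcal F$ with $f_k\to u$ in $L^1(\nu)$ and $TV(f_k)\to TV(u)$. If $TV(u)=\infty$, take any $f_k\in\mathcal F$ converging to $u$ in $L^1(\nu)$. Then $u_n=f_{k(n)}|_{X_n}$ has the required properties when $k(n)\to\infty$ slowly enough.
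\end{proof}

\end{document}
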